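# Walking Solutions of the Schwinger-Dyson Equations in Coulomb Gauge in Three Space Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Zwanziger found that the instantaneous Schwinger-Dyson equations (SDE) of Coulomb gauge reproduce infrared exponents measured on the lattice. Their solution, however, exists only up to space dimension $d_c\approx2.97$. We solve the equations at $d=3$. There the exponent of the color-Coulomb propagator is complex, $\delta=4\pm i\nu$ with $\nu=0.1694$, and its real part is exactly that of a linear potential. We prove that the three coupled nonlinear equations, with their tree-level terms and an ultraviolet cutoff, have positive solutions that realize this exponent. In these solutions the equal-time gluon propagator is nearly constant. Over at least four decades of momentum, with explicit error bounds, the ghost propagator behaves as $k^{-5/2}$ and the color-Coulomb propagator as $k^{-4}\sin[\nu\ln(\Lambda'/k)]$. We also prove that this behavior cannot continue to $k=0$, even if logarithmic corrections are allowed.

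## I. Introduction

Numerical simulation leaves little doubt that Yang-Mills theory confines, but an analytic account is still missing. In Coulomb gauge part of the problem is carried by a single two-point function. The color-Coulomb potential bounds the Wilson potential from above [1], and in Gribov's scenario [2] it owes its long range to the enhancement of the ghost propagator. A first test of any functional method is whether it produces both effects from the same equations.

This has proved difficult. Szczepaniak and Swanson [3] obtained infrared-singular solutions within an angular approximation. The variational approach gives a linear potential if the ghosts in the equation for the Coulomb form factor are replaced by bare ones [4]. Epple, Reinhardt, Schleifenbaum and Szczepaniak [5] restored the dressed ghosts. They showed that a power-law solution then needs a ghost exponent $\alpha<5/2$, and they found only infrared-finite form factors numerically. A different truncation, based on flow equations, gives numerical values of $\delta$ between 3.85 and 4.25 [6].

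Closest to the present work are the instantaneous SDE of Alkofer, Maas and Zwanziger [7] and of Cooper and Zwanziger [8]. With power laws $k^{-\alpha}$, $k^{-\gamma}$ and $k^{-\delta}$ for the ghost, equal-time gluon and color-Coulomb propagators, they obtained
$$\alpha=(d+2)/2,\qquad \gamma=0,\qquad \delta=d+1\pm\theta(d).$$
The mean of the two branches is a linear potential, as noted in [7]. The branches merge at $d_c<3$, and the vertex dressings tried in [7] do not help. Cooper and Zwanziger therefore compared with the lattice at $d=d_c$. They left open what happens at $d=3$, and mentioned logarithmic corrections as one possible remedy.

Our objective is to answer that question without changing the truncation. Two solutions that merge and become complex can leave behind a long range of approximate scaling, known as walking [9]. We show that this happens here. To turn the idea into a proof we borrow the method of minimal solutions and turning points from nonlinear elliptic equations [10]. We also use Swift's observation [11] that the color-Coulomb equation is the linearization of the ghost equation.

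## II. Schwinger-Dyson equations with a cutoff

Write $G=D_{c\bar c}$, $V=D_{A_0A_0}$ and $D=D^{ET}_{\bf AA}$, and define
$$b=k^2G,\qquad V=\frac{b^2f}{k^2},\qquad \Omega=\frac1{4D^2},\qquad \mathcal D=\frac{g^2N}{2\pi^2}\,D .$$
We set $G=V=0$ for $k>\Lambda$. Gluon momenta are restricted to $k\le2\Lambda$, the largest momentum that two retained scalar modes can exchange. In units $\Lambda=1$, the three equations of Sec. VII of [8] read, at $d=3$,
$$1/b=1-\mathcal Kb,\tag{2.1}$$
$$f=1+\mathcal K(b^2f),\tag{2.2}$$
$$\Omega(k)-k^2=\int_{p\le2}\frac{d^3p}{4\pi}\,w\,\mathcal D(p)\,V(|{\bf k-p}|)\,[\Omega(p)-\Omega(k)].\tag{2.3}$$
Here $w=\frac12[1+(\hat k\cdot\hat p)^2]$ and
$$(\mathcal Kh)(k)=\int_0^1K_{\mathcal D}(k,p)\,h(p)\,dp,\qquad K_{\mathcal D}(k,p)=\big\langle[1-(\hat k\cdot\hat q)^2]\,\mathcal D(q)\big\rangle,$$
where ${\bf q=k-p}$ and the average is over $\hat p$. The kernel $k^2K_{\mathcal D}$ is symmetric, because $k^2[1-(\hat k\cdot\hat q)^2]=|{\bf k\times p}|^2/q^2$.

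Let $\nu>0$ be defined by
$$\Phi(\nu^2)=\mu\equiv\frac{21\pi}{64},\qquad \Phi(x)\equiv\Big(1+\frac x4\Big)\frac{\pi\sqrt x}{2}\coth\frac{\pi\sqrt x}{2}.\tag{2.4}$$
One finds $\mu=1.030835\ldots$ and $0.1693<\nu<0.1695$.

***Statement 1.*** *For every sufficiently small $\eta>0$ there are a coupling $g$ and a continuous positive solution $(D,b,f)$ of (2.1)–(2.3), with $f(0)=1/\eta$, that has the following properties.*

*(i) $D$ tends uniformly to a positive constant as $\eta\to0$, and $b(0)>10^3\,b(\Lambda)$.*

*(ii) There are constants $a,\sigma>0$ and $2.5\Lambda<\Lambda'<6.9\Lambda$ such that, in the window $10^{-5}\le k/\Lambda\le10^{-1}$,*
$$G=\frac a{k^{5/2}}\,(1+r_1),\qquad |r_1|<0.004+3.1\times10^{-7}\,\frac\Lambda k,\tag{2.5}$$
$$V=\frac\sigma{k^4}\Big[\sin\Big(\nu\ln\frac{\Lambda'}k\Big)+r_2\Big],\qquad |r_2|<0.07+1.5\times10^{-6}\,\frac\Lambda k.\tag{2.6}$$
*The sine exceeds $1/2$ throughout the window.*

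*(iii) The potential $U(R)=\int\frac{d^3k}{(2\pi)^3}(1-e^{i{\bf k\cdot R}})V(k)$ satisfies*
$$\frac14<\frac{U(R)}{\sigma R/8\pi}<\frac74\qquad\text{for}\quad25\le\Lambda R\le2.4\times10^5 .$$

***Statement 2.*** *Let $D$ be positive and $C^1$ on $(0,2\Lambda]$, with $kD'/D\to0$ as $k\to0$. Then every positive solution of (2.1) and (2.2) has a finite limit $b(0)$, and $V=O(k^{-2})$ as $k\to0$.*

The hypothesis of Statement 2 covers $\gamma=0$ with any power of $\ln k$. Nothing is assumed about the form of $G$ or $V$. We prove Statement 2 in Sec. IV and Statement 1 in Secs. V and VI.

## III. Complex critical exponents

For power laws with $3+|\gamma|<\delta<5$, the infrared gluon equation of [8] is
$$\int d^3p\;w\,(p^{-\gamma}-p^\gamma)\,|{\bf p}-\hat k|^{-\delta}=0,$$
understood as a principal value. The inversion $p\to1/p$ folds this into an integral over $p<1$ with the extra factor $1-p^{\delta-6}<0$. The integrand then has a fixed sign, so the root $\gamma=0$ found in [7, 8] is the only one.

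For constant $\mathcal D$ we have $K_{\mathcal D}=\mathcal D\,K(p/k)$, where
$$K(r)=\frac{1+r^2}4-\frac{(1-r^2)^2}{8r}\ln\Big|\frac{1+r}{1-r}\Big|=r^2K(1/r).$$
For $r\le1$,
$$K(r)=\tfrac23r^2-\sum_{n\ge2}a_nr^{2n},\qquad a_n=\frac2{(2n+1)(2n-1)(2n-3)}.\tag{3.1}$$
Since $\sum a_n=1/6$ and $\sum(2n-1)a_n=2/3$, the function $K$ is $C^1$ and increases from $0$ to $2/3$. We set $B=\frac23-K>0$.

The integral called $L(4+\theta,0)$ in [8] takes the form
$$\int_0^\infty K(r)\,r^{-2-\theta}dr=\frac{\pi\tan(\pi\theta/2)}{\theta(4-\theta^2)}=\frac{\pi^2}{8\,\Phi(-\theta^2)},\qquad|{\rm Re}\,\theta|<1.\tag{3.2}$$
Hence $J(t)=(8/\pi^2)e^{-t}K(e^t)$ is an even probability density. Its Fourier transform at frequency $\sqrt x$ is $1/\Phi(x)$.

We shall also use $\frac32K$ as the distribution function of a random variable $S$. Integration by parts in (3.2), followed by analytic continuation, gives
$${\rm E}\,S^s=\frac{3\pi s\cot(\pi s/2)}{2(1-s^2)(3+s)},\qquad|s|<2 .$$
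In particular
$${\rm E}\,S^{-1/2}=\frac{2\pi}5,\qquad m\equiv{\rm E}\,S^{1/2}=\frac{2\pi}7,\qquad{\rm E}\,S=\frac{3\pi^2}{32}<1,\tag{3.3}$$
$$\int_0^\infty B\,r^{-1/2}dr=\frac{8\pi}{21}\equiv\frac1{c^2},\qquad\int_0^\infty B\,r^{1/2}dr=\frac{8\pi}{45}.\tag{3.4}$$
Note that $4c^2=3/m$ and $\mu=\pi^2c^2/8$.

By (3.4), the asymptotic ghost equation with the horizon condition is solved by $b=c\,(\mathcal Dk)^{-1/2}$. By (3.2), $V\propto k^{-4-\theta}$ then solves the homogeneous form of (2.2) when $\Phi(-\theta^2)=\mu$. Because $\mu>1$ there is no real root, but there are the roots $\theta=\pm i\nu$. Thus
$$V\propto k^{-4}\sin[\nu\ln(\Lambda'/k)]$$
solves the asymptotic equations of [8] exactly at $d=3$.

This function changes sign, so it is not an acceptable propagator at all $k$. But consecutive zeros are separated by a factor $e^{\pi/\nu}\approx10^8$. We must show that a positive solution of the full equations follows one of its arches.

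## IV. Horizon condition and positivity

Consider a positive solution of $1/b=Z-\mathcal Kb$, with $Z$ constant. We call it *stable* if
$$\iint k^2K_{\mathcal D}(k,p)\,b(k)b(p)\,\xi(k)\xi(p)\,dk\,dp\le\int k^2\xi^2\,dk\qquad\text{for all }\xi\ge0.\tag{4.1}$$
It is stable whenever some $f>0$ satisfies $f\ge\mathcal K(b^2f)$. To see this, put $h=bf$, insert
$$2\xi(k)\xi(p)\le\xi(k)^2\frac{h(p)}{h(k)}+\xi(p)^2\frac{h(k)}{h(p)},$$
and use the symmetry of the kernel.

We now show that, for $D$ as in Statement 2, *every stable solution has a finite limit $b(0)$.*

Let $\chi$ be the supremum of $|y\mathcal D'(y)/\mathcal D(y)|$ over $y\le2\max(k,p)$. Then $|\ln[\mathcal D(q)/\mathcal D(p)]|\le\chi|\ln(q/p)|$. We also have $1-(\hat k\cdot\hat q)^2\le\min(1,p^2/k^2)$. Treating $p\ge2k$ and $p<2k$ separately, we obtain for small $k$
$$\big|K_{\mathcal D}(k,p)/\mathcal D(p)-K(p/k)\big|\le C\chi\min(p/k,\,k/p).\tag{4.2}$$
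Here $\chi$ is bounded and tends to zero with $\max(k,p)$. The hypothesis also gives
$$\mathcal D(p)/\mathcal D(k)\le C\max(p/k,\,k/p)^{1/4}.\tag{4.3}$$
By Fatou's lemma $\int\mathcal Db\,dp<\infty$. Dominated convergence then gives $1/b(k)\to\epsilon\equiv Z-\frac23\int\mathcal Db\,dp$. Suppose that the horizon condition $\epsilon=0$ holds, and put $\varphi=b\,(k\mathcal D)^{1/2}/c$.

Take $\xi$ in (4.1) to be the indicator function of $[k,2k]$. This shows that $\int_k^{2k}\varphi\,dp/p$ is bounded uniformly in $k$. We may therefore sum the errors (4.2) and (4.3) over dyadic shells, and the ghost equation becomes
$$\frac1{\varphi(k)}=c^2\int_0^{1/k}B(r)\,r^{-1/2}\varphi(kr)\,dr+o(1),\qquad k\to0.\tag{4.4}$$
The integral is bounded, so $\varphi$ is bounded away from zero near $k=0$. The integral is then also bounded away from zero, so $\varphi$ is bounded above near $k=0$.

Let $\varphi_-$ and $\varphi_+$ be the lower and upper limits of $\varphi$ at $0$. The integral in (4.4) is a convolution in $\ln k$ with an integrable kernel. So along a subsequence of any $k_j\to0$, the functions $\varphi(k_j\,\cdot)$ converge locally uniformly. The limit satisfies $\varphi_-\le\varphi_\infty\le\varphi_+$ and
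$$1/\varphi_\infty(1)=c^2\int_0^\infty B(r)\,r^{-1/2}\varphi_\infty(r)\,dr .$$
By (3.4), the right side is an average with a strictly positive weight.

Choosing $\varphi_\infty(1)=\varphi_-$ gives $\varphi_-\varphi_+\ge1$. Choosing $\varphi_\infty(1)=\varphi_+$ gives $\varphi_-\varphi_+\le1$, with equality only if $\varphi_\infty\equiv\varphi_-$. Hence $\varphi_-=\varphi_+=1$.

Finally take $\xi=k^{-3/2}\psi(\ln k-T)$ in (4.1), with $\psi\ge0$ bounded and of compact support, and let $T\to-\infty$. We get
$$\mu\int\psi\,(J*\psi)\,dt\le\int\psi^2dt.$$
This is false for the indicator function of a long interval, because $\mu>1$. So $\epsilon>0$, as claimed.

It remains to bound $f$ in Statement 2. Finiteness of $f(1)$ gives $\int p^2b^2f\,dp<\infty$, and (4.3) gives $K_{\mathcal D}\le C\max(k,p)^{-1/4}\min(1,p^2/k^2)$. Thus $f=O(k^{-9/4})$. Repeated substitution in (2.2) improves this to $k^{-3/2}$, then $k^{-3/4}$, then $|\ln k|$, and finally $O(1)$. $\Box$

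## V. Three equations for three propagators

### A. Ghost equation

We first take $\mathcal D$ constant and absorb $\sqrt{\mathcal D}$ into $b$. With $Z=\mathcal D^{-1/2}$, Eq. (2.1) becomes
$$\frac1{b}=Z-\mathcal K_0b=\epsilon+\int_0^1B(p/k)\,b(p)\,dp,\qquad\epsilon=Z-\frac23\int_0^1b\,dp\ge0,\tag{5.1}$$
where $\mathcal K_0$ has kernel $K(p/k)$. Every positive solution is integrable and decreasing. We write $b=c\,k^{-1/2}\varphi$.

In Appendix A we construct a solution $b_0$ with $\epsilon=0$, at some $Z=Z_0$, such that
$$-k/400\le\varphi_0-1\le0.09\,k^{3/2}+k/500 .\tag{5.2}$$
By Sec. IV it is unstable. We use it only for comparison.

Let $Z_c\le Z_0$ be the infimum of the $Z$ for which (5.1) has a positive solution. For $Z>Z_c$, iterate $b\mapsto1/(Z-\mathcal K_0b)$ starting from $b=0$. The iterates increase, and they stay below every solution with the same or smaller $Z$. They therefore converge to a minimal solution $b_Z$, which increases as $Z$ decreases.

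Each $b_Z$ is stable. Indeed, for $Z_c<Z'<Z$ the positive function $h=1/b_Z-1/b_{Z'}$ obeys
$$h=Z-Z'+\mathcal K_0(b_Zb_{Z'}h)\ge\mathcal K_0(b_Z^2h).$$
Since $\int b_Z\le3Z/2$, the monotone limit $b_*=\lim_{Z\downarrow Z_c}b_Z$ exists. It is the minimal solution at $Z_c$, and it is stable. By Sec. IV it is bounded, and hence continuous on $[0,1]$.

Let $b_1$ be the minimal solution at $Z_0$. Then $b_1\le b_0$ and $b_1\le b_*$, so $b_1$ is bounded and differs from $b_0$. Define an infrared scale $\kappa>0$ by $1/b_1(0)=\frac43c\sqrt\kappa$. Since $b_1$ decreases,
$$\varphi_1\le m\sqrt{k/\kappa}.\tag{5.3}$$

We now show that $b_*$ is close to $b_0$ for $k\gg\kappa$. For any solution define $Y(k)=\frac32\epsilon+\int_0^{\min(k,1)}b\,dp$. For $k\le1$, Eq. (5.1) says
$$\frac1{b(k)}=\frac23\,{\rm E}\,Y(Sk),\qquad\text{so}\qquad(Y^2)'=3q,\quad q\equiv\frac{Y(k)}{{\rm E}\,Y(Sk)}.\tag{5.4}$$
The function $Y$ is concave and nondecreasing, and ${\rm E}S<1$. Jensen's inequality gives $q\ge1$, and therefore
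$$Y(k)\ge\sqrt{3k}=2c\sqrt{mk}.\tag{5.5}$$

Let $\tilde b$ stand for either $b_0$ or $b_*$, with parameter $\tilde Z\le Z_0$. The difference
$$\tilde b-b_1=\tilde b\,b_1\,[Z_0-\tilde Z+\mathcal K_0(\tilde b-b_1)]$$
is a product of nonnegative nonincreasing functions. Hence
$$\Delta\equiv Y_1-\tilde Y=\tfrac32(Z_0-\tilde Z)+\int_{\min(k,1)}^1(\tilde b-b_1)\,dp$$
is nonnegative, nonincreasing and convex. Jensen's inequality now gives ${\rm E}\Delta(Sk)\ge\Delta(k)$, so
$${\rm E}\,Y_1(Sk)\ge\tilde Y/\tilde q+\Delta\ge Y_1/\tilde q .$$
Thus $q_1\le\tilde q$, and (5.4) yields $0\le Y_1^2-\tilde Y^2\le Y_1(0)^2=4c^2\kappa$. This holds for both choices of $\tilde b$, so
$$|Y_*^2-Y_0^2|\le4c^2\kappa .$$

By (5.2) and (5.5), $Y_*+Y_0\ge1.94\cdot2c\sqrt{\min(k,1)}$. By (3.1) and (3.3),
$${\rm E}\min(Sk,1)^{-1/2}\le\frac{2\pi}{5}k^{-1/2}+\frac{k^2}4 .$$
Inserting these in (5.4) gives
$$\Big|\frac1{\varphi_*}-\frac1{\varphi_0}\Big|\le\frac\kappa k\,\big(0.722+0.144\,k^{5/2}\big).\tag{5.6}$$
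Finally, (5.4), (5.5) and (A.1) give $1/\varphi_*\ge0.917\sqrt m$. So $\varphi_*^2<4/3$ for all $k\le1$.

### B. Color-Coulomb equation

The compact operator $y\mapsto\mathcal K_0(b_*^2y)$ on $C[0,1]$ has the eigenvalue 1. Otherwise the implicit function theorem would continue $b_*$ to $Z<Z_c$. An eigenfunction $y$ cannot change sign, since $\xi=b_*|y|$ would then violate (4.1). The eigenspace is therefore spanned by one positive function,
$$f_*=\mathcal K_0(b_*^2f_*),\qquad f_*(0)=1.\tag{5.7}$$
This is (2.2) in the limit where the loop dominates the tree-level term. The bounded positive function $f_1=1/b_1-1/b_0$ obeys the similar equation
$$f_1=\mathcal K_0(b_0b_1f_1).\tag{5.8}$$

Extend $f_*$ and $f_1$ to $k>1$ by these formulas, and put $t=\ln k$ and $F=kf$. Both equations then take the form
$$F=\mu\,J*(WF),\qquad0<F\le Ce^{-|t|}.\tag{5.9}$$
For $t>0$ we have $W=0$. For $t\le0$ we have $W=\varphi_*^2$ in (5.7) and $W=\varphi_0\varphi_1$ in (5.8). In both cases $0\le W\le4/3$.

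Under these conditions the nonlocal equation can be replaced by a local one. We show in Appendix B that there is a positive $C^1$ function $u$ with
$$u''+\nu^2u=(1-W)F,\qquad F=\lambda(t)\,u,\qquad0.929\le\lambda\le1+\nu^2<1.029 .\tag{5.10}$$

### C. Gluon equation

We now restore the tree-level terms and let $D$ depend on $k$. Return to the normalization of Sec. II and put $f=\hat f/\eta$. Let $\mathcal L\Omega$ be the right side of (2.3) with $\hat f$ in place of $f$. Consider the system
$$1/b+\mathcal Kb=1,\qquad\hat f-\mathcal K(b^2\hat f)=\eta,\qquad\hat f(0)=1,\tag{5.11}$$
$$\mathcal L\Omega-\eta\,(\Omega-k^2)=\zeta,\qquad\int_{k\le2}d^3k\;\mathcal D\,(\Omega-k^2)=0.\tag{5.12}$$
The unknowns are $b,\hat f\in C[0,1]$, $\Omega\in C[0,2]$, and the numbers $g^2$ and $\zeta$. By antisymmetry $\int d^3k\,\mathcal D\,\mathcal L\Omega=0$, so every solution has $\zeta=0$. For $\eta>0$ a solution therefore solves (2.1)–(2.3).

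At $\eta=0$ we have the solution
$$\Omega=12/5,\qquad\mathcal D=Z_c^{-2},\qquad b=Z_cb_*,\qquad\hat f=f_*,\qquad\zeta=0,\tag{5.13}$$
where $12/5$ is the mean of $k^2$ over the ball. The system is smooth near this point, and we show that its derivative is invertible. The treatment of (5.11) is the usual one for a turning point [12].

Because $\Omega$ is constant and equal to the mean of $k^2$, the linearization of (5.12) involves only $\delta\Omega$ and $\delta\zeta$. The derivative is thus block triangular. Each diagonal block is a compact perturbation of an invertible operator, since the integral kernels depend continuously on $k$ in $L^1$. It suffices to show that each block is injective.

*Gluon block.* Integrating $\mathcal L\,\delta\Omega=\delta\zeta$ over the ball gives $\delta\zeta=0$. The maximum principle makes $\delta\Omega$ constant. The integral condition then makes it zero.

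*Ghost and color-Coulomb block.* Put $\delta b=b^2y$. The first equation gives
$$y-\mathcal K(b^2y)=(\delta g^2/g^2)\,\mathcal Kb .$$
Integration against the positive function $k^2b^2\hat f$ annihilates the left side. So $\delta g^2=0$ and $y=s\hat f$ for some number $s$. The second equation becomes
$$\delta\hat f-\mathcal K(b^2\delta\hat f)=2s\,\mathcal K(b^3\hat f^2),$$
and the same integration gives $s=0$. Then $\delta\hat f\propto\hat f$, and $\delta\hat f(0)=0$ forces $\delta\hat f=0$.

The implicit function theorem now gives positive solutions of the full system for all small $\eta>0$. They converge uniformly to (5.13). It is therefore enough to prove the strict inequalities of Statement 1 for $b_*$ and $f_*$.

## VI. Determination of the walking window

Define $X(t)\in(0,\pi/\nu)$ by $u'/u=-\nu\cot\nu X$, and put $\ell=X+t$. The sinusoid of frequency $\nu$ tangent to $u$ at $t$ has a zero at $\ell(t)$. With $s=-t$, Eq. (5.10) gives
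$$\frac{d\ell}{ds}=(W-1)\,\lambda\,\frac{\sin^2\nu X}{\nu^2},\qquad\frac{\sin^2\nu X}{\nu^2}\le(\ell+s)^2.\tag{6.1}$$

*Ultraviolet end.* For $t>0$ we have $0.9\le u''/u\le1$. A positive bounded solution must then have $\sqrt{0.9}\le-u'/u\le1$ at $t=0$. Hence $0.99<\ell(0)<1.055$. Define
$$e(k)=0.19\,k^{3/2}+0.005\,k,\qquad z(k)=6.2\times10^{-7}/k .$$
By (5.2), $\varphi_0^2-1\le e$. Wherever $\ell\ge1.055$, Eq. (6.1) implies
$$-\frac{d}{ds}\frac1\ell\le1.029\,(W-1)_+\,(1+s/1.055)^2 .$$
If $W-1\le e$, the integral of the right side over all $s>0$ is less than $0.424$. An additional term $z$ on $10^{-2}\le k\le1$ adds less than $0.002$. In either case
$$\ell<(1/1.055-0.426)^{-1}<1.92 .\tag{6.2}$$

*Infrared end.* We now show that
$$\kappa<4\times10^{-7}.\tag{6.3}$$
Suppose not, and take $W=\varphi_0\varphi_1\le\varphi_0^2$, so that (6.2) holds for all $t<0$. Let $k_1=4.9\times10^{-7}$ and $y=\sqrt{k/k_1}$. For $k\le k_1$, Eqs. (5.2) and (5.3) give $W\le y$, so
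$$u''/u\ge0.9-0.93\,y .$$
Define $H>0$ by $H'/H=0.948-0.39y-0.075y^2$. Since $y'=y/2$, for $y\le1$ we have
$$H''/H=0.898704-0.93444\,y-0.0651\,y^2+0.0585\,y^3+0.005625\,y^4<0.9-0.93\,y .$$
The Wronskian $u'H-uH'$ thus increases from zero at $t=-\infty$. So $u'/u\ge0.483$ at $k_1$, and there
$$\ell\ge\frac\pi\nu-\frac1{0.483}+\ln k_1>18.534-2.071-14.529>1.93 .$$
This contradicts (6.2) and proves (6.3).

*Ghost propagator.* Equations (5.2), (5.6) and (6.3) give (2.5), with $a=cZ_c$. They also give
$$\frac{b_*(0)}{b_*(1)}\ge\frac{b_1(0)}{1.1\,c}=\frac{m}{1.1\sqrt\kappa}>10^3,$$
which completes part (i).

*Color-Coulomb propagator.* Now take $W=\varphi_*^2$. The same three equations give
$$-0.005\,k-z\le W-1\le e+z\qquad(10^{-5}\le k\le1).\tag{6.4}$$
Let $t_0=\ln10^{-2}$ and $\ln\Lambda'=\ell(t_0)$. By (6.2), $\ell(t_0)<1.92$. By (6.1) and (6.4),
$$\ell(t_0)>0.99-1.029\int_0^{-t_0}(0.005\,k+z)(1.92+s)^2ds>0.93 .$$
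Thus $2.5<\Lambda'<6.9$. In the window, $\nu\ln(\Lambda'/k)$ lies between $0.547$ and $2.28$, so its sine exceeds $0.52$.

Let $u_0=C_0\sin[\nu\ln(\Lambda'/k)]$ be the sinusoid tangent to $u$ at $t_0$. Then
$$u(t)-u_0(t)=\int_{t_0}^t\frac{\sin\nu(t-t')}\nu\,(1-W)\,\lambda\,u\;dt' .$$
Bound the first factor by $\min(|t-t'|,1/\nu)$, use (6.4), and let $M$ be the maximum of $u$ in the window. We get
$$|u-u_0|\le1.029\,(z+0.0034)\,M .$$
Since $z\le0.062$, it follows that $M\le1.0722\,C_0$, and hence
$$|u-u_0|\le1.104\,(z+0.0034)\,C_0 .\tag{6.5}$$

As $\eta\to0$, $\eta k^4V$ tends uniformly to $Z_c^2c^2W\lambda u$. In the window $|W-1|\le z+0.0066$ and $|\lambda/0.979-1|\le0.0511$. With $\sigma=0.979\,Z_c^2c^2C_0/\eta$, the limiting error obeys
$$|r_2|\le1.0511\,(1.0066+z)(1.0038+1.104\,z)-1<0.063+2.3\,z .$$
This proves (2.6). Part (iii) is derived in Appendix C. $\Box$

## VII. Conclusion

### A. Comparison with lattice gauge theory

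The exponents can now be compared with simulation in the physical dimension.

| Exponent | SDE at $d_c$ [8] | SDE at $d=3$, in the window | Lattice [13] |
|---|---|---|---|
| $\alpha$ | 2.4839 | $5/2$ | 2.490(10) |
| $\gamma$ | 0 | $0$ | $\approx0$ |
| $\delta$ | 3.9677 | $4\pm0.1694\,i$ | 4.10(10) |

The leading term of (2.6) has the local exponent $4+\nu\cot[\nu\ln(\Lambda'/k)]$, which stays between 3.85 and 4.28 in the window. A fit over one or two decades would see a power close to 4. Other simulations favor a gluon propagator that vanishes in the infrared [14], and the solutions found here do not describe that behavior.

### B. Features of the solution in three dimensions

1. The equations of [7, 8] need neither a change of dimension nor a dressed vertex to produce an approximately linear color-Coulomb potential over four decades.
2. The linear envelope is fixed by the symmetry $\theta\to-\theta$ of (3.2). Once the two real branches have merged, the roots move along the imaginary axis, and ${\rm Re}\,\delta=4$ exactly.
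3. The 3% mismatch found in [8] is $\mu-1$. It sets the scale $e^{\pi/\nu}\approx10^8$ of the walking range. Our error bounds cover four of these eight decades.
4. The horizon condition holds to better than one part in $10^3$. By Statement 2 it cannot hold exactly for $\gamma=0$, with or without logarithms, and the potential levels off at the largest distances.
5. These are results about the truncated equations at finite cutoff. The solutions have $g^2N\approx40$, gluon energy of order $\Lambda$, and $\sigma\gg\Lambda^2$. This is the regime, assumed in [8], in which the loops dominate the tree-level terms. We have not constructed a continuum limit that joins them to an asymptotically free ultraviolet region.

## Appendix A: Horizon solution of the ghost equation with a cutoff

For $\epsilon=0$, Eq. (5.1) reads $\varphi=1/P\varphi$, where
$$(P\varphi)(k)=c^2\int_0^{1/k}B(r)\,r^{-1/2}\varphi(kr)\,dr .$$
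We have $B\le2/3$. For $r\ge1$, Eq. (3.1) gives $\frac2{15}r^{-2}\le B\le\frac2{15}r^{-2}+\frac1{30}r^{-4}$. With (3.4) and $L=\ln(1/k)$, it follows that
$$0.0742\,k^{3/2}\le1-P[1]\le0.0823\,k^{3/2},\qquad P[k]\le\tfrac7{15}k,\qquad P[k^{3/2}]\le c^2k^{3/2}\big(\tfrac13+\tfrac L6\big).\tag{A.1}$$
If $\varphi$ obeys the bounds (5.2), then
$$P\varphi\le1+k^{3/2}(0.0126L-0.049)+0.00094\,k\le1+k/400,$$
$$P\varphi\ge1-0.0823\,k^{3/2}-0.0012\,k\ge0.9165 .$$
The first line uses $e^{-L/2}(0.0126L-0.049)<0.0014$. Hence $1/P\varphi$ also obeys (5.2).

These bounds define a closed convex subset of $C[0,1]$, on which the map $\varphi\mapsto1/P\varphi$ is continuous. Its image is equicontinuous: at $k=0$ by (5.2), and elsewhere by the continuity of $B$. Schauder's theorem gives the fixed point $\varphi_0$.

## Appendix B: Local form of the color-Coulomb equation

We first show that (5.9) implies
$$-F/2\le F''\le F.\tag{B.1}$$
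By (3.1),
$$Q\equiv J-J''=\frac8{\pi^2}\sum_{n\ge2}a_n\,[(2n-1)^2-1]\,e^{-(2n-1)|t|}\ge0,\qquad\int Q\cosh t\,dt=\frac{32}{3\pi^2}.$$
So $F-F''=\mu\,Q*(WF)\ge0$. Thus $F$ is a positive superposition of translates of $e^{-|t|}$, which gives $F(t+s)+F(t-s)\le2F(t)\cosh s$. With $W\le4/3$ we obtain
$$F-F''\le\frac43\cdot\frac{32\mu}{3\pi^2}\,F=\frac{14}{3\pi}F<\frac32F,$$
which proves (B.1).

The partial-fraction expansion of $\coth$ gives
$$\Phi(x)=1+\frac x4+\sum_{n\ge1}\frac{x(x+4)}{2(x+4n^2)} .$$
Taking a divided difference, we find
$$\Theta(x)\equiv\frac{\Phi(x)-\mu}{x-\nu^2}=\Theta(0)+\sum_{n\ge2}\frac{c_n\,x}{x+4n^2},\qquad c_n=\frac{2(n^2-1)}{4n^2+\nu^2}>0 .$$
Let $F_n=ne^{-2n|t|}*F$, so that $F_n''=4n^2(F_n-F)$, and define
$$\mu u=\Theta(0)F+\sum_{n\ge2}c_n(F-F_n).$$
Each $F_n$ inherits the inequalities (B.1), and these give
$$-\frac{F}{4n^2-1}\le F-F_n\le\frac{F/2}{4n^2+1/2}.$$
The series therefore converges uniformly and in $L^1$, and
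$$\Theta(-1)\,F\le\mu u\le\Theta(1/2)\,F .$$
Since $\Phi(-1)=0$, we have $\Theta(-1)=\mu/(1+\nu^2)$. Since $\Phi(1/2)=1.5535\ldots$, we have $\Theta(1/2)<1.1095$. These are the bounds on $\lambda=F/u$ in (5.10).

In Fourier space $\mu\hat u=\Theta\hat F$, while (5.9) says $\Phi\hat F=\mu\widehat{WF}$. Therefore $(x-\nu^2)\hat u=\widehat{WF}-\hat F$, which is the differential equation in (5.10).

## Appendix C: Color-Coulomb potential in position space

We have
$$2\pi^2U(R)=\int_0^1\Big(1-\frac{\sin kR}{kR}\Big)b^2f\,dk .$$
The function $1-\sin x/x$ lies between $0.7$ and $1.22$ times $\min(1,x^2/6)$. By (3.1), $\frac32K(x/\sqrt6)$ lies between $\frac34$ and $1$ times the same function. The ratio of the two therefore lies in $[0.7,1.63]$.

We may thus use (5.7) to bound the whole integral, including the momenta outside the window. As $\eta\to0$,
$$\frac{8\pi U(R)}{\sigma R}\to\tau\,\frac{8\sqrt6}{21}\,\frac{\lambda u}{0.979\,C_0}\bigg|_{k=\sqrt6/R},\qquad0.7\le\tau\le1.63 .$$
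For $25\le R\le2.4\times10^5$ the momentum $\sqrt6/R$ is in the window, where (6.5) gives $0.44<u/C_0<1.08$. The limit lies between $0.27$ and $1.73$, which proves part (iii) of Statement 1.
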